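\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
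\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Monodromy of lines on every smooth cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the monodromy of families of lines on an arbitrary smooth complex cubic hypersurface. On every smooth cubic threefold the six lines through a point have monodromy $S_6$, and all but finitely many lines have full symmetric monodromy; on a general one there are no exceptions. On every smooth cubic fourfold the Voisin map has monodromy $S_{16}$, and the genus four curves of lines through a point have the whole mapping class group as monodromy. These results rest on a description of the second type locus and its residual lines which holds in all dimensions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
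\tableofcontents

\section{Introduction}

Let $X\subset\PP^{n+1}$ be a smooth complex cubic of dimension $n\geq3$. Its lines are parametrised by a smooth irreducible variety $F$ of dimension $2n-4$, and the universal line $\bL$ has projections $p:\bL\to X$ and $q:\bL\to F$. The general fibre $C_x=p^{-1}(x)$ is a smooth $(2,3)$-complete intersection in $\PP^{n-1}$: six points if $n=3$, a curve of genus four if $n=4$, a K3 surface if $n=5$. The fibres degenerate over the divisor $W=p(\bL_2)$, where $F_2\subset F$ is the locus of lines of second type and $\bL_2=q^{-1}(F_2)$.

Gounelas and Kouvidakis \cite{GK} proved birationality and monodromy theorems for these families when $X$ is \emph{general}. For special $X$ the locus $F_2$ looks very different: they show that it has 55 components for the Fermat fourfold. Our aim is to determine what happens on \emph{every} smooth cubic. The starting point is the following (see Section \ref{sec:second}).

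\begin{thmA}
For every smooth cubic of dimension $n\geq3$, the scheme $F_2$ is reduced and $\bL_2\to W$ is birational. Over a general point of any component of $W$, the fibre $C_x$ has exactly one singular point, an ordinary double point.
\end{thmA}

For general $X$ this is \cite[Theorem 4.1]{GK} (see also \cite[\S3]{GK1}), and birationality for the Fermat threefold and fourfold is in \cite[\S3]{GK}. Reducedness is stated in \cite[Proposition 2.1]{GK}, and for $n=3$ it follows from \cite{CG,BB}; we obtain it along the way.

A plane $\Pi\not\subset X$ tangent to $X$ along a line $\ell$ cuts out a divisor $2\ell+m$, and we write $\phi(\ell,\Pi)=m$. Let $E\to F_2$ be the $\PP^{n-3}$-bundle of planes tangent along lines of second type. For $n=4$, $\phi$ is the Voisin map $F\dashrightarrow F$ of degree 16 \cite{Vo}, and $E$ is the exceptional divisor of $\mathrm{Bl}_{F_2}F$. For a general cubic fourfold, $\phi|_E$ is birational onto its image by \cite[Theorem B]{GK}. Using this and the LLSvS eightfold, F.~and L.~Giovenzana \cite{GG} showed that the Voisin map of a general cubic fourfold has monodromy $S_{16}$. In Section \ref{sec:voisin} we prove the following.

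\begin{thmB}
Let $X$ be any smooth cubic of dimension $n\geq4$.
\begin{enumerate}
\item A component of $E$ is contracted by $\phi$ if and only if it lies over the family of lines through an Eckardt point. The union of all the other components is mapped birationally onto a divisor in $F$.
\item If $n=4$, the monodromy group of the Voisin map is $S_{16}$.
\end{enumerate}
\end{thmB}

Now let $n=3$. The lines meeting a given line $\ell$ form a curve $C_\ell$, with a map $\pi_\ell:C_\ell\to\ell$, $m\mapsto\ell\cap m$. We call $\ell$ \emph{uniform} if the monodromy group of $\pi_\ell$ is $S_5$, when $\ell$ is of first type, or $S_4$, when $\ell$ is of second type. According to \cite[Theorem C]{GK}, on a general cubic threefold $p$ has monodromy $S_6$ and a general line of either type is uniform. Section \ref{sec:three} treats both special cubics and special lines.

\begin{thmC}
Let $X\subset\PP^4$ be any smooth cubic threefold.
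\begin{enumerate}
\item The monodromy group of $p:\bL\to X$ is $S_6$.
\item All but finitely many lines on $X$ are uniform.
\item If $X$ is general, every line on $X$ is uniform.
\end{enumerate}
\end{thmC}

Exceptions of both types occur in (2), see Example \ref{ex:exceptions}. The word ``uniform'' and the shape of (2) are modelled on the theorem of Pirola--Schlesinger \cite{PS} on projections of plane curves.

Finally, there is an analogue in every dimension (see Section \ref{sec:higher}). Let $\cM$ be the stack of smooth $(2,3)$-complete intersections in $\PP^{n-1}$ modulo $\mathrm{PGL}_n$, and $\cM_1$ the stack of such varieties with a marked point. The family $C_x$ gives a map $X\setminus W\to\cM$. For a line $\ell\subset X$, the pairs $(C_x,\ell)$ give a map $\ell\setminus W\to\cM_1$.

\begin{thmD}
Let $X$ be any smooth cubic of dimension $n\geq4$ and $\ell\subset X$ a general line. The homomorphisms
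\[
\pi_1(X\setminus W)\to\pi_1(\cM),\qquad \pi_1(\ell\setminus W)\to\pi_1(\cM_1)
\]
to the orbifold fundamental groups are surjective. In particular, for every smooth cubic fourfold the two monodromy groups are the full mapping class groups $\Mod_4$ and $\Mod_{4,1}$.
\end{thmD}

The results of \cite{GK} on general cubics are obtained by degeneration. We argue instead on the given cubic, and the main tool is that its Gauss map, being finite, is generically immersive on every subvariety. For Theorem C(2) we also show that a moving family of non-uniform lines of first type would force polynomial identities on the discriminant quintic which no nodal quintic satisfies.

\section{Preliminaries}

We refer to \cite{CG} and \cite[Chapter 2]{Hu} for the basic theory. Let $X\subset\PP(V)$ be defined by a symmetric trilinear form $f$. We write $xyz$ for $f(x,y,z)$ and $xy\in V^\vee$ for $f(x,y,-)$, and we use the same letter for a subspace of $V$ and its projectivisation. Smoothness means that $x^2\neq0$ for $x\neq0$. The hyperplane class generates $\Pic X$, so all hyperplane sections are integral.

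The tangent hyperplane at $x\in X$ is $T_x=\ker x^2$, and $\II_x(w)=xw^2$ is a quadratic form on $T_x/x$. The scheme $C_x\subset\PP(T_x/x)$ has equations $xw^2=w^3=0$. We call $x$ an \emph{Eckardt point} if $\II_x=0$, that is, if $X\cap T_x$ is a cone with vertex $x$.

The Gauss map $\gamma:X\to\PP(V^\vee)$, $x\mapsto x^2$, is finite, hence generically immersive on every subvariety. Its differential sends $w$ to $2xw$ modulo $x^2$, so its kernel is the radical of $\II_x$. In particular there are finitely many Eckardt points.

For $\ell\in F$ put $P_\ell=\bigcap_{x\in\ell}T_x$. This is the annihilator of the image of the multiplication map $\Sym^2\ell\to(V/\ell)^\vee$, and $F_2$ is the degeneracy scheme of this map (cf.\ \cite{Am}). Thus every component of $F_2$ has dimension at least $n-2$. For $\ell\in F_2$ the kernel contains no nonzero square, so $\ell$ has a basis $u,v$ with
\[
uv=0,\qquad u^2,v^2\text{ linearly independent}.
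\]
Then $\gamma|_\ell$ is a double cover of the pencil of hyperplanes containing $P_\ell$, ramified at $u$ and $v$. The \emph{antipode} of $x=su+tv$ is $\bar x=su-tv$. If $x\neq\bar x$ as points, then $P_\ell=\ker x^2\cap\ker x\bar x$. For every $x\in\ell$, the form $\II_x$ induces a quadratic form $Q_x$ on $P_\ell/\ell$, which depends linearly on $x$.

Conversely, points $u,v\in X$ with $uv=0$ span a line of second type, a description used in \cite{Go}. These are $n+2\leq2n$ ample conditions on $X\times X$, so $F_2\neq\emptyset$. Every line $\langle e,y\rangle\subset X$ through an Eckardt point $e$ is of second type, as $ey\in\CC e^2$. The following facts are standard.

\begin{lemma}\label{lem:basic}
Let $x\in\ell\subset X$.
\begin{enumerate}
\item The embedded tangent space of $C_x$ at $\ell$ is $\PP(P_\ell/x)$, and $\bL_2$ is the singular scheme of $p$.
\item If $\ell\in F_2$, the image of $dp$ at $(\ell,x)$ is $P_\ell/x$.
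\item The map $p$ is quasi-finite on the open subset $\{x\neq\bar x\}$ of $\bL_2$.
\item The map $\ell\mapsto P_\ell$ has finite fibres on $F_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $\ell=\langle x,y\rangle$ the equations $x^2w=xw^2=w^3=0$ of $\bL$ over $X$ have Jacobian matrix $(x^2,2xy,3y^2)$ on $V/\ell$. Its maximal minors define $F_2$, which gives (1). We have
\begin{equation}\label{eq:TF}
T_\ell F=\{\nu:\ell\to V/\ell\ :\ z^2\nu(z)=0\text{ for all }z\in\ell\}.
\end{equation}
This always contains $\operatorname{Hom}(\ell,P_\ell/\ell)$. If $\ell\in F_2$, expanding in the basis $u,v$ gives equality, hence (2). For (3), $\ell$ is spanned by $x$ and a point of the finite set $\gamma^{-1}(\gamma(x))$. For (4), $P_\ell$ determines the line $\gamma(\ell)$, whose preimage under $\gamma$ has dimension one.
\end{proof}

We also use a classical criterion (cf.\ \cite{Ha}).

\begin{lemma}\label{lem:mon}
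Let $g:Y'\to Y$ be a generically finite morphism of degree $d$ between irreducible varieties, with $Y$ smooth and simply connected. Suppose that, away from a closed subset of $Y$ of codimension at least two, $g$ is finite with smooth source and each fibre has at least $d-1$ points. Then $g$ has monodromy $S_d$.
\end{lemma}
\begin{proof}
The fundamental group of the complement of the branch divisor is generated by conjugates of meridians of its components. These act as transpositions, and a transitive group generated by transpositions is symmetric.
\end{proof}

\section{The Second Type Locus of a Smooth Cubic}\label{sec:second}

For an irreducible component $Z$ of $F_2$, with its reduced structure, we put $W_Z=p(q^{-1}(Z))$.

\begin{proposition}\label{prop:W}
The locus $F_2$ has pure dimension $n-2$ and each $W_Z$ is a divisor. There is a smooth dense open subset $W^\circ\subset W$ whose points $x$ have the following properties.
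\begin{enumerate}
\item Exactly one line $\ell$ of second type passes through $x$. Moreover $x\neq\bar x$, and $P_\ell$ is the embedded tangent space of $W$ at $x$.
\item The forms $\II_x$, $\II_{\bar x}$, $Q_x$ and $Q_{\bar x}$ are nondegenerate.
\item The fibre $C_x$ has an ordinary double point at $\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:basic}(3) we have $\dim W_Z=\dim Z+1\geq n-1$. By Lemma \ref{lem:basic}(2) equality holds, and for general $(\ell,x)\in q^{-1}(Z)$ the tangent space of $W_Z$ at $x$ is $P_\ell$. A proper closed subset of a component of $\bL_2$ has nowhere dense image in $W$. So we may choose $W^\circ$ such that, for $x\in W^\circ$, \emph{every} second type line $\ell$ through $x$ has $x\neq\bar x$ and has $P_\ell$ equal to the tangent space of $W$ at $x$.

Suppose that a general point of $W_Z$ lies on two lines of second type, and take $\ell\in Z$ general. Through a general $x\in\ell$ there is then another second type line $\ell_x$, and $P_{\ell_x}=P_\ell$. The lines $\ell_x$ are pairwise distinct, contradicting Lemma \ref{lem:basic}(4). After shrinking $W^\circ$ we obtain (1).

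Shrink $W^\circ$ so that $\gamma|_{W^\circ}$ is an immersion. Let $w\in T_x$ lie in the radical of $\II_x$, so that $xw=cx^2$ for some $c\in\CC$. Then
\[
x\bar xw=c\,x^2\bar x=0,
\]
so $w\in P_\ell$. Thus $w$ is tangent to $W$ and killed by $d\gamma$, which forces $w\in\CC x$. Hence $\II_x$ is nondegenerate. The antipodal involution preserves each $q^{-1}(Z)$, so after shrinking again $\II_{\bar x}$ is nondegenerate too. The vector $\bar x$ is isotropic for $\II_x$ and its orthogonal is $P_\ell/x$. Therefore $Q_x$ is nondegenerate, and so is $Q_{\bar x}$ by symmetry.

For (3), write $w=\bar x+z$, with $z$ in a complement of $\ell$ in $T_x=T_{\bar x}$. The equations of $C_x$ become
\begin{equation}\label{eq:local}
2x\bar xz+xz^2=0,\qquad 3\bar xz^2+z^3=0.
\end{equation}
The first defines a smooth germ with tangent space $P_\ell/\ell$. On this germ the second has no linear part, and its quadratic part is $3Q_{\bar x}$.
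\end{proof}

\begin{proof}[Proof of Theorem A]
Let $x\in W^\circ$ and let $\ell$ be the second type line through it. By Lemma \ref{lem:basic}(1), $\ell$ is the only singular point of $C_x$. By Lemma \ref{lem:basic}(2), Proposition \ref{prop:W}(3) and the Morse lemma with parameters, $p$ has the analytic local form
\begin{equation}\label{eq:fold}
(z_1,\ldots,z_{n-1},w_1,\ldots,w_{n-2})\mapsto\Big(z_1,\ldots,z_{n-1},\sum w_i^2\Big)
\end{equation}
at $(\ell,x)$. Its singular scheme $\bL_2=\{w=0\}$ is smooth there and maps isomorphically onto the germ of $W$. So $F_2$ is generically reduced and $\bL_2\to W$ is birational. As a degeneracy scheme of the expected dimension, $F_2$ is Cohen--Macaulay, hence reduced.
\end{proof}

\section{Residual Lines and the Voisin Map}\label{sec:voisin}

In this section $n\geq4$. For a component $Z$ of $F_2$, let $E_Z\subset E$ be the variety of pairs $(\ell,\Pi)$ with $\ell\in Z$ and $\ell\subset\Pi\subset P_\ell$. It has dimension $2n-5=\dim F-1$. If $\Pi=\ell+\CC w$ and $x\in\ell$, then
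\begin{equation}\label{eq:residual}
(x+\tau w)^3=\tau^2\big(3Q_x(w)+\tau w^3\big).
\end{equation}
For general $(\ell,\Pi)\in E_Z$ the linear form $x\mapsto Q_x(w)$ is nonzero by Proposition \ref{prop:W}. Hence $m=\phi(\ell,\Pi)$ is defined, differs from $\ell$, and meets $\ell$ at the zero of this form.

We call $Z$ an \emph{Eckardt component} if all its lines pass through one point $e$. In that case the divisor $W_Z$ is contained in $X\cap T_e$, so equals it. Thus $e$ is an Eckardt point and $Z$ consists of all the lines through $e$. Conversely, each Eckardt point gives such a component. Since $Q_e=0$, equation \eqref{eq:residual} shows that $\phi(E_Z)\subset Z$, so $E_Z$ is contracted.

\subsection{Birationality}

\begin{lemma}\label{lem:pencil}
Let $Z$ be a non-Eckardt component and $\ell\in Z$ general. Then $Q_u$ and $Q_v$ are linearly independent. Consequently, the map $E_Z\dashrightarrow W_Z$ sending $(\ell,\Pi)$ to $\ell\cap\phi(\ell,\Pi)$ is dominant.
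\end{lemma}
\begin{proof}
Otherwise there is a unique point $e=e(\ell)\in\ell$ with $Q_e=0$. Denote by a dot the derivative in any direction along $Z$. By Lemma \ref{lem:basic}(2), $\dot e\in P_\ell$. Thus $e\dot e$ annihilates $P_\ell$, so it lies in the two-dimensional space $\langle u^2,v^2\rangle$, which contains $e^2$. Hence $\ell\mapsto\gamma(e(\ell))$ has rank at most one. As $\gamma$ is finite and $\dim Z\geq2$, the map $\ell\mapsto e(\ell)$ has infinite fibres. By Lemma \ref{lem:basic}(3) we may therefore assume $e=u$.

Now $Q_u=0$, so $Q_v$ is nondegenerate. Differentiating $uv=0$ gives $v\dot u=-u\dot v$, and the right hand side annihilates $P_\ell$ because $\dot v\in P_\ell$. Hence $\dot u\in\ell$, and so $u\dot u\in\CC u^2$. It follows that $\gamma(u)$ is constant. Then $u$ is constant and $Z$ is an Eckardt component, a contradiction.

For the last claim, the ratio $Q_u(w):Q_v(w)$ is not constant, so the point $\ell\cap\phi(\ell,\Pi)$ moves along $\ell$ as $\Pi$ varies.
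\end{proof}

Recall the trisecant lemma \cite[\S1.4]{Ru}: if an irreducible complex projective variety has codimension at least two in its linear span, the line through two general points of it meets it in no other point.

\begin{lemma}\label{lem:finite}
If $Z$ is not an Eckardt component, $\phi|_{E_Z}$ is generically finite.
\end{lemma}
\begin{proof}
We first check that the cubic $Y_\ell=X\cap P_\ell$ is integral for general $\ell\in Z$. Its equation is $3sQ_u(w)+3tQ_v(w)+w^3$. If this factors, one factor is independent of $s,t$ and divides $Q_u$, $Q_v$ and $w^3$. By Lemma \ref{lem:pencil} this factor is linear. As a general $Q_x$ is nondegenerate, we get $n=4$, and $\ell$ lies in a plane contained in $X$. But a smooth cubic fourfold contains finitely many planes, whereas $\dim W_Z=3$.

Suppose that $\phi|_{E_Z}$ is not generically finite, and let $m=\phi(\ell,\Pi)$ for a general pair. By Lemma \ref{lem:pencil} the point $x=\ell\cap m$ lies in $W^\circ$. So $x$ and $m$ determine $\ell$ and $\Pi=\ell+m$. Along the fibre over $m$ the point $x$ must therefore move, whence $m\subset W_Z$. The residual lines sweep out $Y_\ell$, so $Y_\ell\subset W_Z$ for general $\ell$.

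By Lemma \ref{lem:basic}(4), the $Y_\ell$ form a family of irreducible divisors in $W_Z$ of dimension $n-2\geq2$. Infinitely many of them pass through a general point, and their union is dense. So two general points of a general $Y_\ell$ are two general points of $W_Z$. The line joining them meets $Y_\ell$ in a third point. By the trisecant lemma, $W_Z$ lies in a hyperplane $H$.

The tangent spaces $P_\ell$ of $W_Z$ then lie in $H$, that is, $H\in\gamma(\ell)$. Hence every $\ell\in Z$ meets the finite set $\gamma^{-1}(H)$, and $Z$ is an Eckardt component.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
By Lemma \ref{lem:finite}, the closure $D$ of the image of the non-Eckardt components is a divisor. Let $m$ be a general point of a component of $D$, and let $(\ell,\Pi)$ be any preimage. This is a general point of some $E_Z$, so $x=\ell\cap m$ lies in $W^\circ$ and $d\phi$ has image $T_mD$. We will recover $x$ from $T_mD$. As $x$ and $m$ determine $(\ell,\Pi)$, this suffices.

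Write $m=\langle x,y\rangle$ and $\xi=x\bar x$, the antipode being taken on $\ell$. When $(\ell,\Pi)$ moves, $\dot x\in P_\ell$ by Lemma \ref{lem:basic}(2). Since $m\subset P_\ell\subset\ker\xi$, we get
\begin{equation}\label{eq:TD}
T_mD\subset\{\nu\in T_mF:\xi(\nu(x))=0\}.
\end{equation}

We claim that $\xi|_{P_m}\neq0$. Otherwise $x\bar x=ax^2+bxy+cy^2$ for some constants. Evaluating at $\bar x$ gives $0=cQ_{\bar x}(y)$. The form $z\mapsto Q_z(y)$ on $\ell$ vanishes only at $x$, so $c=0$. Then $\bar x-by$ is a nonzero element of the radical of $\II_x$, contradicting Proposition \ref{prop:W}(2).

Since $\operatorname{Hom}(m,P_m/m)\subset T_mF$, the claim shows that \eqref{eq:TD} is an equality of hyperplanes. Its intersection with $\operatorname{Hom}(m,P_m/m)$ is the kernel of the nonzero decomposable tensor $x\otimes\xi|_{P_m}$, which determines the point $x$.
\end{proof}

\subsection{The monodromy of the Voisin map}

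Let $n=4$. Then $F$ is simply connected and carries a symplectic form $\sigma$ \cite{BD}. The Voisin map satisfies $\phi^*\sigma=-2\sigma$ and has degree 16 (see \cite{Vo} and \cite[\S6.4]{Hu}). This holds for every smooth $X$: the first assertion follows from Mumford's theorem, since the class of $2\ell+\phi(\ell)$ in $\mathrm{CH}_1(X)$ is constant, and the second by integrating $\sigma^2\bar\sigma^2$.

\begin{proof}[Proof of Theorem B(2)]
Let $\tF=\{(\ell,\Pi):\ell\subset\Pi\subset P_\ell\}$, with projection $\varepsilon:\tF\to F$. The map $V/\ell\to\Sym^2\ell^\vee$ with kernel $P_\ell/\ell$ has rank at least two everywhere. So locally $F_2=\{g_1=g_2=0\}$ and $\tF=\{ag_1+bg_2=0\}\subset F\times\PP^1$. Hence $\tF=\mathrm{Bl}_{F_2}F$, and it is irreducible.

Let $N\subset F$ be the set of lines lying in planes contained in $X$. It is a finite union of surfaces. Over $F\setminus N$ the map $\phi$ is proper, because its graph is the closed subset of $\tF\times(F\setminus N)$ where $m\subset\Pi$ and $f|_\Pi$ is a scalar multiple of the equation of $2\ell+m$.

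We have $\phi^*\sigma^2=4\varepsilon^*\sigma^2$. So wherever $\phi$ is defined, it is \'etale off $E$. By Theorem A, $F_2$ is generically smooth, so the Jacobian of $\phi$ vanishes to order exactly one along each component of $E$. Thus $\phi$ has ramification index two along the components it does not contract. By Theorem B(1), outside a subset of codimension two in $F$, each fibre contains at most one point of $E$. Lemma \ref{lem:mon} now applies.
\end{proof}

\section{Uniform Lines on Cubic 3-Folds}\label{sec:three}

In this section $n=3$. As $X$ contains no surface of degree one or two, $C_x$ is finite of length six unless $x$ is an Eckardt point. Its multiple points are the second type lines through $x$. Since $X$ is simply connected, Theorem A and Lemma \ref{lem:mon} prove Theorem C(1).

For any line $\ell$, we take $C_\ell$ to be the normalisation of the union of the components of $p^{-1}(\ell)$, other than $q^{-1}(\ell)$, which dominate $\ell$. In coordinates with $\ell=\{x_2=x_3=x_4=0\}$, the equation of $X$ is
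\begin{equation}\label{eq:normal}
L_0x_0^2+2L_1x_0x_1+L_2x_1^2+2R_0x_0+2R_1x_1+G,
\end{equation}
with $L_i,R_i,G$ forms of degrees $1,2,3$ in $x_2,x_3,x_4$. Each plane containing $\ell$ cuts out $\ell$ and a conic. The conic is singular along the quintic $\Delta\subset\PP(V/\ell)$ with equation
\[
\Delta=(L_0L_2-L_1^2)G-(L_2R_0^2-2L_1R_0R_1+L_0R_1^2).
\]
By \cite[Proposition 1.2]{Be}, the singular points of $\Delta$ are ordinary nodes, and they are exactly the planes whose conic is a double line. We write $\delta$ for their number. A reducible nodal quintic has $\delta\geq4$. For $x\in\ell$ let $\Lambda_x$ be the line $\PP(T_x/\ell)$.

\subsection{The fibres along a curve}

Let $\mu(m,x)$ be the multiplicity of $m$ in $C_x$, and let $K_x\subset\PP(T_x/x)$ be the conic $\II_x=0$. For a multiple point $m$, we regard $P_m$ as a line in this plane. By Lemma \ref{lem:basic}(1) it is the tangent line of $K_x$ at $m$ whenever $K_x$ is smooth there.

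\begin{lemma}\label{lem:curve}
Let $x$ be a general point of an irreducible curve $\Gamma\subset X$, and let $w\in\PP(T_x/x)$ be the tangent direction of $\Gamma$.
\begin{enumerate}
\item Each multiple point $m$ of $C_x$ satisfies $w\in P_m$ and $\mu(m,x)\leq3$. If $\mu(m,x)=3$, then $m=w$.
\item Suppose $\rk\II_x\geq2$ and $C_x$ has more than one multiple point. Then $K_x$ is smooth, the multiplicities are $(2,2,1,1)$, and $w$ is the intersection of the tangents to $K_x$ at the two double points.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The pair $(m,x)$ is a general point of a curve $\Sigma\subset\bL_2$ dominating $\Gamma$. So $w\in P_m$ by Lemma \ref{lem:basic}(2). Assume that $\mu\geq3$ along $\Sigma$.

If $\Sigma=q^{-1}(m)$, then $w=m$. By \eqref{eq:local}, $Q_{\bar x}=0$ for general, hence all, $x\in m$. So near $m$ the conic $K_x$ is the line $P_m$. On this line the second equation of \eqref{eq:local} is $z^3$, and $\mu=3$.

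Otherwise $m$ is a general point of a component of $F_2$, so $F_2$ is smooth at $m$ by Theorem A. Let $\nu:m\to P_m/m$ span $T_mF_2$. The differential of $p|_{\bL_2}$ is a map of rank two bundles, with target $P_m/x$. Along $q^{-1}(m)$ its determinant is $\nu(x)$, which has one simple zero. Hence the zero scheme $\Sigma'$ of this determinant is a smooth curve near $q^{-1}(m)$. At its point over $m$, the image of $d(p|_{\bL_2})$ is the direction of $m$.

In local coordinates $p=(z_1,z_2,g(z_1,z_2,z_3))$. Writing a prime for $\partial/\partial z_3$, we have $\bL_2=\{g'=0\}$ and $\Sigma'=\{g'=g''=0\}$ as schemes. Thus $\Sigma=\Sigma'$ locally, and $w=m$. If $\mu\geq4$ along $\Sigma$, then $g'''$ also vanishes on it. In that case $\partial/\partial z_3$ is everywhere tangent to $\Sigma$ and $p$ contracts $\Sigma$, which is false.

(2) Suppose that $K_x$ is a pair of distinct lines $T,T'$ with vertex $o$. Then $w\neq o$, since $\gamma|_\Gamma$ is an immersion at $x$. Let $m\in T\setminus\{o\}$ be a multiple point. Then $w\in P_m=T$, so by (1) there is no multiple point on $T'\setminus\{o\}$. The scheme $T\cap C_x$ has length three, so there is no other multiple point on $T\setminus\{o\}$. If $o$ were a multiple point, $P_o$ would contain $o$ and $w$, and so equal $T$. Then $T\cap C_x$ would have length at least two at both $o$ and $m$, which is impossible.

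So $K_x$ is smooth. At least two of its tangents pass through $w$. Hence $w\notin K_x$ and there are exactly two, and (1) gives the multiplicities.
\end{proof}

By constructibility, there is a finite set $B\subset X$, containing the Eckardt points, such that for $x\notin B$:
\begin{itemize}
\item[(a)] all multiplicities in $C_x$ are at most three;
\item[(b)] if $\rk\II_x\geq2$, then $C_x$ has at least two simple points;
\item[(c)] if $\rk\II_x=2$, then $C_x$ has at most one multiple point.
\end{itemize}

\subsection{Lines of second type}

Let $\ell\in F_2$. The plane $P_\ell$ is a point $o\in\Delta$, and the $\Lambda_x$ form the pencil $\gamma(\ell)$ of lines through $o$. Let $\Delta'$ be the normalisation of the union of the components of $\Delta$ which are not lines through $o$. Let $\rho:\Delta'\to\gamma(\ell)$ be the projection from $o$.

If $x\neq\bar x$, the conic of a plane $\ell+\CC w\in\Lambda_x\setminus\{o\}$ meets $\ell$ at the zeros of $z\mapsto z^2w$, which are $x$ and $\bar x$. When this conic is singular, exactly one of its components passes through $x$. For general $x$, every line $m\neq\ell$ through $x$ arises in this way. Hence $\pi_\ell$ is the normalised pullback of $\rho$ by the double cover $\ell\to\gamma(\ell)$.

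\begin{lemma}\label{lem:S4}
Suppose that $\Delta'$ is irreducible and non-hyperelliptic of genus at least three, and that $\deg\rho=4$. Suppose also that the local monodromy of $\rho$ is trivial or a transposition at all points except $\gamma(u)$, $\gamma(v)$ and at most one other. Then $\ell$ is uniform.
\end{lemma}
\begin{proof}
The total ramification of $\rho$ is at least 12, and the three excluded points contribute at most 9. So the monodromy groups of $\rho$ and of $\pi_\ell$ both contain a transposition. The group of $\rho$ is transitive, hence is $S_4$ or dihedral of order eight.

In the dihedral case, $\rho$ factors through a double cover of $\gamma(\ell)$. The transpositions of this group preserve each of its two blocks, so the double cover has at most three branch points and is rational. Then $\Delta'$ is hyperelliptic, a contradiction. Thus the group of $\pi_\ell$ has index at most two in $S_4$. As it contains a transposition, it is $S_4$.
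\end{proof}

\begin{remark}
In the arXiv version of \cite{GK}, the group $S_4$ is deduced from transitivity and the existence of a transposition. The dihedral group has both properties, so it has to be excluded even for general $X$ and $\ell$.
\end{remark}

\begin{proposition}\label{prop:second}
All but finitely many lines of second type are uniform.
\end{proposition}
\begin{proof}
Discarding finitely many lines, we may assume that $\ell$ meets $W^\circ$, and that $\ell\cap B$ is empty or a single Eckardt point. Then $\pi_\ell$ and $\rho$ have degree four. If $x\in\ell\setminus\{u,v\}$, then $K_x$ is smooth at $\ell$ by \eqref{eq:local}, so $\rk\II_x\geq2$ and $x\notin B$. By (b), the local monodromy at $x$ fixes two of the four sheets. By Lemma \ref{lem:S4}, it suffices to show that $\Delta'$ is a smooth plane quartic or quintic.

A node of $\Delta$ is a plane cutting out $\ell+2m$. Here $m\in F_2$ and the plane is $P_m$. We have $m\neq\ell$ by \eqref{eq:residual}, since the forms $Q_x$ of $\ell$ are not all zero. At $x=\ell\cap m$, the conic $K_x$ contains the line $P_m$, and both $\ell$ and $m$ are multiple points. If $x\notin B$, then (c) gives $K_x=2P_m$, so $\mu(m,x)=4$, contradicting (a). Thus $x$ is an Eckardt point.

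If $\ell$ contains no Eckardt point, $\Delta$ is therefore smooth. Suppose it contains an Eckardt point $e$. As $X\cap T_e$ is a cone, $\Lambda_e$ is a component of $\Delta$, and we have shown that all singular points of $\Delta$ lie on $\Lambda_e$. Since they are nodes, the residual quartic is smooth.
\end{proof}

\subsection{Lines of first type}

Let $\ell$ be of first type. It is a simple point of $C_x$ for each $x\in\ell$, so $\rk\II_x\geq2$.

\begin{lemma}\label{lem:first}
\begin{enumerate}
\item The scheme $p^{-1}(\ell)$ is smooth at $(m,x)$ unless $m\in F_2$ and $\ell\subset P_m$. Such pairs correspond to the nodes of $\Delta$. In particular $\ell\not\subset W$ and $\deg\pi_\ell=5$.
\item The divisor $\Delta|_{\Lambda_x}$ is the image of the cycle $C_x-\ell$ under projection from the point $\ell\in\PP(T_x/x)$.
\item If $\delta\leq2$, then $C_\ell$ is irreducible and $\pi_\ell$ has total ramification at least $30-4\delta$.
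\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}, $p$ is transverse to $\ell$ except at the stated pairs, where $P_m$ cuts out $2m+\ell$. These pairs are finite in number, so $p^{-1}(\ell)\to\ell$ is generically \'etale. This proves (1).

For (2), write $\ell=\langle x,y\rangle$ and take $w$ in a complement of $\ell$ in $T_x$. Then $(\alpha x+\beta y+\tau w)^3=\tau(3\alpha A_1+A_2)$, where
\[
A_1=2\beta\,xyw+\tau\,xw^2,\qquad A_2=3\beta^2\,y^2w+3\beta\tau\,yw^2+\tau^2w^3.
\]
Up to a constant, the discriminant of the conic $3\alpha A_1+A_2$ is the resultant of $A_1$ and $A_2$ in $(\beta,\tau)$. Now $A_1,A_2$ are also the strict transforms of the equations of $C_x$ on the blowup of $\PP(T_x/x)$ at $\ell$. They have no common zero on the exceptional curve $\tau=0$, because $xyw$ and $y^2w$ are independent linear forms in $w$. So their intersection cycle is $C_x-\ell$, and its projection is the divisor of the resultant.

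For (3), $\Delta$ is irreducible and $m\mapsto\ell+m$ maps $C_\ell$ two-to-one onto it. Let $m_1,m_2$ be the components of a general singular fibre of $\mathrm{Bl}_\ell X\to\PP(V/\ell)$. They are numerically equivalent, since both have degree one on the hyperplane class and on the exceptional divisor. If $C_\ell$ were reducible, one of its components would sweep out a surface $R$ with $R\cdot m_2>0$ and $R\cdot(m_1+m_2)=0$, which is absurd. So $C_\ell$ is irreducible, of genus at least $2(6-\delta)-1$, and Riemann--Hurwitz gives the bound.
\end{proof}

\begin{proposition}\label{prop:first}
All but finitely many lines of first type are uniform.
\end{proposition}
\begin{proof}
Call $\ell$ \emph{good} if $\delta\leq1$ and there is a point $x\in\ell$ such that $C_x$ has five distinct points, at all of which $p^{-1}(\ell)$ is smooth. The monodromy group of a good line is a transitive subgroup of $S_5$ containing a transposition, so it is $S_5$. Being good is a constructible condition. It therefore suffices to show that a general line $\ell$ of an irreducible curve $Z\subset F\setminus F_2$ is good. Suppose that it is not.

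\smallskip
\emph{Step 1: counting branch points.} For $w\in V/\ell$, let $\kappa_w$ be the quadratic form $z\mapsto z^2w$ on $\ell$. This identifies $V/\ell$ with $\Sym^2\ell^\vee$. Let $\nu$ span $T_\ell Z$. By \eqref{eq:TF}, $\kappa_{\nu(x)}(z)$ vanishes for $z=x$, so
\begin{equation}\label{eq:nu}
\kappa_{\nu(x)}(z)=\det(x,z)\,\lambda(z)
\end{equation}
for a nonzero linear form $\lambda$ on $\ell$. Let $y\in\ell$ be its zero.

The preimage of $W$ in $q^{-1}(Z)$, with its reduced structure, is \'etale over the general point $\ell$. So each $x\in\ell\cap W$ is a general point of a curve $\Gamma\subset X$ with tangent vector $w\equiv\nu(x)\neq0$ modulo $\ell$. Lemma \ref{lem:curve} applies at all these points.

Let $P_m$ be a node of $\Delta$ and $x=\ell\cap m$. Since $w\in P_m$, we have $P_m=\ell+\CC w$. The conic of this plane is $2m$, so $\kappa_w$ has a double zero at $x$, and \eqref{eq:nu} gives $x=y$. Hence the only possible node is the point $\lambda^2$. In particular $\delta\leq1$, and $p^{-1}(\ell)$ is smooth over $\ell\setminus\{y\}$.

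Since $\ell$ is not good, Lemma \ref{lem:curve} shows that each branch point $x\neq y$ of $\pi_\ell$ has type $(3,1,1)$ or $(2,2,1)$, and so contributes 2 to the ramification. By the same lemma, the fibre over $y$ has at least three points, and so contributes at most 2. By Lemma \ref{lem:first}(3), there are at least $14-2\delta$ branch points other than $y$.

\smallskip
\emph{Step 2: equations at the branch points.} Choose a basis $e,y$ of $\ell$, and use $s\mapsto e+sy$ as a coordinate on $\ell\setminus\{y\}$. Write the forms $\kappa_w$ as $\kappa_w(e+zy)=t_0z^2-t_1z+t_2$. Then $t_0,t_1,t_2$ are coordinates on $\PP(V/\ell)$, in which $\lambda^2=(0:0:1)$. Put
\[
\Phi(s,s')=\Delta(1,s+s',ss'),\qquad \Phi(s,s+h)=\sum_{k=0}^5d_k(s)h^k,
\]
and
\[
I_1=d_3d_4-d_2d_5,\qquad I_2=d_3^2-4d_1d_5.
\]
We claim that $I_1(s)=I_2(s)=0$ at every branch point $x=e+sy$.

For fixed $s$, the parameter $h$ is a coordinate on $\Lambda_x$, and $\Phi(s,s+h)$ is the restriction of $\Delta$ to this line. Consider the projection from $\ell\in\PP(T_x/x)$ onto $\Lambda_x$. It sends $w$ to $h=\infty$, by \eqref{eq:nu}. The tangent line of $K_x$ at $\ell$ consists of the vectors whose form $\kappa$ has a double zero at $x$, so it is sent to $h=0$.

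If $x$ has type $(3,1,1)$, the triple point is $w$. By Lemma \ref{lem:first}(2), $\Delta|_{\Lambda_x}$ has multiplicity at least three at $h=\infty$. So $d_3,d_4,d_5$ vanish at $s$, and the claim follows.

If $x$ has type $(2,2,1)$, then $K_x$ is smooth and $h$ is a coordinate on it, with $h(\ell)=0$. The lines through $w$ cut out an involution of $K_x$, whose fixed points are the two double points of $C_x$. This involution exchanges $h=0$ and $h=\infty$, so it is $h\mapsto c/h$ for some $c$. Therefore
\[
\Phi(s,s+h)=(h^2-c)^2(d_5h+d_4).
\]
So $d_3=-2cd_5$, $d_2=-2cd_4$ and $d_1=c^2d_5$ at $s$, and the claim follows again.

\smallskip
\emph{Step 3: leading terms.} Let $M$ be the total degree of $\Phi$ and $\Phi_M$ its leading form. Write $\Phi_M(1,1+h)=\sum a_kh^k$. Then $\deg d_k\leq M-k$, and the coefficient of $s^{M-k}$ is $a_k$. So $\deg I_1\leq2M-7$ and $\deg I_2\leq2M-6$, and the coefficients in these degrees are
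\[
i_1=a_3a_4-a_2a_5,\qquad i_2=a_3^2-4a_1a_5.
\]
The monomial $t_0^it_1^jt_2^{5-i-j}$ contributes to $\Phi$ in degree $10-2i-j$. As $\Delta$ has at worst a node at $(0:0:1)$, we get $7\leq M\leq10$, and $M\leq8$ if $\delta=1$. Comparing degrees with the $14-2\delta$ zeros found above, we conclude that $i_1=0$ always, and that $i_2=0$ if $M\leq8$.

Up to a scalar, the possible leading forms are as follows, with $(\alpha,\beta)\neq(0,0)$.
{\small
\[
\begin{array}{c|c|c|c}
M&\Phi_M(1,z)&i_1&i_2\\ \hline
10&z^5&40&\\
9&z^4(1+z)&68&\\
8&z^3(\alpha(z-1)^2+\beta z)&8\alpha^2+9\alpha\beta+4\beta^2&9\alpha^2+8\alpha\beta+16\beta^2\\
7&z^2(1+z)(\alpha(z-1)^2+\beta z)&18\alpha^2+16\alpha\beta+5\beta^2&25\alpha^2+22\alpha\beta+25\beta^2
\end{array}
\]}%
In each of the last two rows, $i_1$ is irreducible over $\mathbb{R}$ and $i_2$ is not a multiple of it, so they have no common nontrivial complex zero. Every case is thus contradictory.
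\end{proof}

Propositions \ref{prop:second} and \ref{prop:first} prove Theorem C(2).

\subsection{The general cubic, and exceptional lines}

\begin{proof}[Proof of Theorem C(3)]
In \eqref{eq:normal} we may take $(L_0,L_1,L_2)=(x_2,x_3,x_4)$ for a line of first type, and $(x_2,0,x_3)$ for a line of second type. We show that the triples $(R_0,R_1,G)$ with $X$ smooth and $\ell$ not uniform have codimension at least three in the first case and at least two in the second. As $\dim F=2$ and $\dim F_2=1$, the non-uniform pairs $(X,\ell)$ then cannot dominate the space of cubics.

\smallskip
\emph{First type.} The lines $\Lambda_x$ are the tangents of the conic $\Theta=\{(a^2:ab:b^2)\}$. We have $\Delta|_\Theta=-\eta^2$, where $\eta=bR_0-aR_1$ is an arbitrary binary quintic. A plane whose conic is a double line lies on $\Theta$. At such a point $\eta$ vanishes, and the value of $G$ is determined by $R_0,R_1$. Three given nodes thus impose six independent conditions, and the locus $\delta\geq3$ has codimension at least three.

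Let $\delta\leq2$ and suppose that $\ell$ is not uniform. By Lemma \ref{lem:first}(3), no local monodromy is a transposition and there are at least three branch points. By Lemma \ref{lem:first}(2), there are three tangents $\Lambda_1,\Lambda_2,\Lambda_3$ of $\Theta$, each meeting $\Delta$ in at most three points. It suffices to show that this has codimension at least six for fixed $\Lambda_i$.

Let $k_i$ be the point of contact of $\Lambda_i$. Put $j_i=\eta|_{2k_i}$ and $\Delta_i=\Delta|_{\Lambda_i}$. These data satisfy $\Delta_i|_{2k_i}=-j_i^2$, and the $\Delta_i$ agree at the vertices of the triangle. The variety of all such data has dimension 15. The space of triples maps onto it with fibres of constant dimension, because $\eta\mapsto(j_1,j_2,j_3)$ is an isomorphism and the restriction of $G$ to the triangle is arbitrary.

Consider the pairs $(j_i,\Delta_i)$ for which $\Delta_i$ is zero or has at most three distinct zeros, and takes prescribed values at the two vertices on $\Lambda_i$. We claim that they form a set of dimension at most two. By scaling and semicontinuity of fibre dimension, we may assume both values are zero. Then $\Delta_i$ depends on a scalar and at most one further zero. If $\Delta_i(k_i)\neq0$, it determines $j_i$ up to sign. If $\Delta_i(k_i)=0$, then $\Delta_i$ and $j_i$ each depend on one parameter. This proves the claim. Letting the three values at the vertices vary, we get dimension at most $3+3\cdot2=9$, so codimension at least six.

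\smallskip
\emph{Second type.} Here $\Delta=x_2x_3G-x_3R_0^2-x_2R_1^2$ and $o=(0:0:1)$. Outside codimension two, $(R_0(o),R_1(o))\neq(0,0)$. Then $\Delta$ is smooth at $o$. A node lies on $x_2x_3=0$. On $x_2=0$ it is given by $R_0=x_3G-R_1^2=0$, and symmetrically on $x_3=0$. Two given nodes impose four independent conditions, so outside codimension two we also have $\delta\leq1$. Then $\deg\rho=4$, and $\Delta'$ is a smooth plane quintic or a trigonal curve of genus five. Neither is hyperelliptic.

The fibre of $\rho$ over the line $x_3=cx_2$, for $c\neq0$, is given by the binary quartic
\[
r_c=cx_2G-cR_0^2-R_1^2
\]
in $x_2,x_4$. Its coefficients of $x_4^4$ and $x_2x_4^3$ depend only on $R_0$, $R_1$ and $G(o)$, and they vanish simultaneously in codimension two. This cannot happen for two values of $c$ at once, since the first coefficient is $-cR_0(o)^2-R_1(o)^2$. For two given values of $c$, the remaining $3+3$ coefficients can be chosen freely by varying $G$.

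When the first two coefficients of a quartic are fixed and not both zero, having at most two distinct zeros is a condition of codimension at least two on the other three. So the locus where two given fibres each have at most two points has codimension at least four. Varying the two values of $c$, we see that Lemma \ref{lem:S4} applies outside codimension two.
\end{proof}

\begin{example}\label{ex:exceptions}
For general cubic forms $G$, the threefolds
\begin{gather*}
x_0^2x_2+2x_0x_1x_3+x_1^2x_4+G(x_2,x_3,x_4)=0,\\
x_0^2x_2+x_1^2x_3+2(x_0+x_1)x_4^2+G(x_2,x_3)=0
\end{gather*}
are smooth by Bertini's theorem, being smooth along the base loci. In the first, $\ell=\{x_2=x_3=x_4=0\}$ is of first type and $\Delta=(x_2x_4-x_3^2)G$, so the monodromy of $\pi_\ell$ is intransitive. In the second, $\ell$ is of second type and $\Delta=x_2x_3G-(x_2+x_3)x_4^4$, so the monodromy is cyclic of order four.
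\end{example}

\section{Monodromy in Higher Dimensions}\label{sec:higher}

Let $n\geq4$. Let $\cF$ be the space of pairs $(f,\ell)$, where $f$ is any cubic form on $V$ vanishing on the line $\ell$. It is a vector bundle over the Grassmannian. Let $\cL\to\cF$ be the $\PP^1$-bundle of triples $(f,\ell,x)$ with $x\in\ell$. Then $\cL$ is smooth and simply connected. Let $\cL^\circ\subset\cL$ be the open set where $x^2\neq0$ and $C_x$ is a smooth $(2,3)$-complete intersection, and let $\cD$ be its reduced complement.

\begin{lemma}\label{lem:universal}
The set $\cD$ has at most one component of codimension one, and $\pi_1(\cL^\circ)\to\pi_1(\cM_1)$ is surjective.
\end{lemma}
\begin{proof}
The locus $x^2=0$ has codimension $n$. Its complement is a homogeneous bundle over the variety of flags $x\in\ell\subset T_x$. Over the flag $x=e_0$, $\ell=\langle e_0,e_1\rangle$, $T_x=\{x_{n+1}=0\}$, the fibre consists of the forms
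\begin{equation}\label{eq:flag}
x_0Q(x_1,\ldots,x_n)+G(x_1,\ldots,x_n)+x_{n+1}R.
\end{equation}
Here $R$ is a quadric with nonzero coefficient of $x_0^2$, and $(Q,G)$ lies in the vector space $H$ of pairs of a quadric and a cubic vanishing at $e_1$. We have $C_x=\{Q=G=0\}$.

The pairs for which $C_x$ is singular at $e_1$ have codimension $n-2\geq2$ in $H$. At a point $z\neq e_1$ the 1-jets of $Q$ and $G$ are arbitrary, so the pairs singular at $z$ form an irreducible set. The stabiliser of $e_1$ in $\mathrm{GL}_n$ is connected and permutes these sets transitively, so their union is irreducible. This proves the first claim.

Let $H^\circ\subset H$ be the set of smooth pairs. It is a bundle with connected fibres over the space of smooth complete intersections through $e_1$. The stack $\cM_1$ is the quotient of the latter space by a connected group. So $\pi_1(H^\circ)\to\pi_1(\cM_1)$ is surjective. Taking $R=x_0^2$ in \eqref{eq:flag} shows that $H^\circ\to\cM_1$ factors through $\cL^\circ$.
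\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\cU\subset\cF$ be the set of pairs $(f,\ell)$ such that, at each point of $\cD$ on the fibre $\ell$ of $\cL\to\cF$, the set $\cD$ is a smooth hypersurface transverse to that fibre. It is Zariski open by properness. Over $\cU$ the map $\cD\to\cF$ is finite \'etale, so $\cL^\circ|_\cU\to\cU$ is a topological fibre bundle.

We claim that $(f,\ell)\in\cU$ for \emph{every} smooth cubic $X=V(f)$ and a general line $\ell\subset X$. The map $p$ is smooth on $q^{-1}(F\setminus F_2)$. In this open set, the preimage of $W\setminus W^\circ$ has codimension at least two and the preimage of $W^\circ$ is a smooth divisor. Hence a general $\ell$ meets $W$ only in $W^\circ$, and transversally.

Let $x$ be one of these points. Over $x$ the proper map $p$ has a single critical point, and the normal form \eqref{eq:fold} persists with the coefficients of $f$ as additional parameters. So near $(f,x)$, the discriminant in the universal cubic is a smooth hypersurface, whose equation restricts to a reduced equation of $W$ on $X$. The pullback of this equation to $\cL$ defines $\cD$ and has a simple zero on $\ell$. This proves the claim.

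By the homotopy sequence, the image of $\pi_1(\ell\setminus W)$ is normal in $\pi_1(\cL^\circ|_\cU)$. This group surjects onto $\pi_1(\cL^\circ)$, so the image in $\pi_1(\cL^\circ)$ is normal too. Since $W$ is ample, $\ell$ meets it, and the image contains a meridian of $\cD$. By Lemma \ref{lem:universal} and the simple connectedness of $\cL$, one meridian normally generates $\pi_1(\cL^\circ)$. So $\pi_1(\ell\setminus W)$ surjects onto $\pi_1(\cL^\circ)$, and hence onto $\pi_1(\cM_1)$.

The fibres of $\cM_1\to\cM$ are connected, so $\pi_1(\ell\setminus W)\to\pi_1(\cM)$ is surjective as well. It factors through $\pi_1(X\setminus W)$.

For $n=4$, the canonical embedding identifies $\cM$ and $\cM_1$ with the non-hyperelliptic loci in the moduli stacks of genus four curves without and with a marked point. The hyperelliptic loci have codimension two, so the fundamental groups are $\Mod_4$ and $\Mod_{4,1}$.
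\end{proof}

\begin{remark}
It follows that, on every smooth cubic, the monodromy group of $H^{n-3}(C_x,\mathbb{Z})$ is that of the universal family of $(2,3)$-complete intersections. For cubic fourfolds it is $\mathrm{Sp}_8(\mathbb{Z})$.
\end{remark}

\end{document}
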